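# All One-Loop Four-Point Correlators of AdS Supergluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed formula for the one-loop four-point correlators of supergluons in $\mathrm{AdS}_5\times\mathrm S^3$ with arbitrary Kaluza–Klein weights, and show that it has a differential representation in position space. The two-particle data below threshold, previously computed case by case, follow from one integral along an eight-dimensional light ray.

---

**Introduction and Summary.** The Kaluza–Klein (KK) modes of a holographic model descend from one higher-dimensional multiplet, so it is natural to ask for one formula covering all their correlators. At tree level such formulas exist for supergravitons in $\mathrm{AdS}_5\times\mathrm S^5$ [1] and supergluons in $\mathrm{AdS}_5\times\mathrm S^3$ [2], and they exhibit a hidden conformal symmetry [2–4].

At one loop this symmetry fixes only the leading logarithm. Unitarity [5] also requires two-particle data at lower twist, in the so-called window and below it [6]. The amount of such data grows with the extremality $\mathcal E$, the degree of the correlator in the R-symmetry cross ratio.

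For supergluons the lowest correlator was found in [7]. Huang, Wang, Yuan and Zhou [8] treated $\mathcal E=2,3$ and further examples, leaving a corner of Mellin poles to be computed case by case. Huang, Wang and Yuan [9] then obtained the next-to-next-to-extremal (N$^2$E) class in both Mellin and position space. They used the differential representation of [10] and conjectured that it exists for all weights. Recent work extends the lowest correlator to other dimensions [11]. The one-loop four-point formulas for arbitrary weights that we know of concern the $\alpha'^3$ correction in $\mathrm{AdS}_5\times\mathrm S^5$, whose cuts have finite spin [12], and $\mathrm{AdS}_2\times\mathrm S^2$ [13].

In this paper we determine the one-loop supergluon correlator for all weights and all extremalities. The result is (9)–(11). It is derived from the usual bootstrap inputs, listed below, with no ansatz for the dependence on the weights. It establishes the supergluon part of the conjecture in [9] and explains a selection rule observed in [8]. It also shows that $\langle3335\rangle$ and $\langle4424\rangle$, which agree at tree level, differ at one loop. We do not treat supergravitons.

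We use the $\mathrm{AdS}\times\mathrm S$ Mellin variables of [14, 4], which [12] showed to be well suited to window data. The new step is to identify the data missed by hidden symmetry with a pole on the 8d light cone, whose residue is a light-ray operator of the kind familiar from QCD [15]. The corner poles then follow from an 8d null-square limit. A similar limit was used at weak coupling in [16].

**Holographic model.** The operator $\mathcal O_p$, $p\ge2$, has dimension $p$, an adjoint color index, and $\mathrm{SU}(2)_R\times\mathrm{SU}(2)_L$ polarizations $v,\bar v$. Define $y_{ij}=v_{ij}\bar v_{ij}$ and the 8d distance $X_{ij}=x_{ij}^2-y_{ij}$, together with

$$a=v_{12}v_{34},\qquad b=v_{14}v_{23},\qquad c=v_{13}v_{42},\qquad a+b+c=0,$$

and their barred versions. We write $(Y_s,Y_t,Y_u)=(a\bar a,b\bar b,c\bar c)$ and $(x_s,x_t,x_u)=(x_{12}^2x_{34}^2,\,x_{14}^2x_{23}^2,\,x_{13}^2x_{24}^2)$.

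By the superconformal Ward identities [17], a correlator is a protected part plus $R=bc\,x_s+ca\,x_t+ab\,x_u$ times a reduced correlator. At one loop the latter contains three box color factors related by permutations. Let $\mathcal H$ be the coefficient of $f^{JI_1K}f^{KI_2L}f^{LI_3M}f^{MI_4J}$, summed over all weights:

$$\mathcal H=\sum_{r\ge0}\sum_{k_{ij}\ge0}\int\frac{ds\,dt}{(2\pi i)^2}\,\mathcal M_r\prod_{i<j}\frac{y_{ij}^{k_{ij}}}{k_{ij}!}\frac{\Gamma(\delta_{ij})}{(x_{ij}^2)^{\delta_{ij}}}.\tag{1}$$

Here $\delta_{ij}-k_{ij}$ equals $s$ for $ij=12,34$, equals $t$ for $14,23$, and equals $u$ for $13,24$, with $s+t+u=3+r$. The amplitude $\mathcal M_r$ has degree $r$ in $a,b,c$ and in $\bar a,\bar b,\bar c$. Each term has weights $p_i=2+r+\sum_jk_{ij}$. We abbreviate

$$\omega_s=k_{12}+k_{34},\quad\omega_t=k_{14}+k_{23},\quad\omega_u=k_{13}+k_{24},\quad\Omega=\omega_s+\omega_t+\omega_u,$$

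and $(x)_n$ is the Pochhammer symbol. Our inputs are the following.

(i) *Tree-level data* [2, 4, 18]. The color-ordered tree amplitude has $r=0$ and equals $K=1/[(1-s)(t-1)]$. A fourth-order Casimir $\Delta$, given in Supplement A, annihilates protected multiplets and is diagonal on long ones. It maps the long part of the disconnected correlator to $G_0=4/(X_{14}X_{23})^3$. Long two-particle multiplets therefore correspond to states $\psi$ of two free 8d scalars. Let $\gamma=1/(\ell+1)_4$ on states of 8d spin $\ell$, and $\Pi_k=\gamma^kG_0$. The tree-level logarithm is $\Pi_1$.

(ii) *Large-$N$ unitarity* [5, 6]. Only one- and two-particle multiplets contribute to one-loop cuts. As for sums of Witten diagrams [1], the correlators of all members of the multiplets are the Mellin integrals of their amplitudes.

(iii) *Pole ansatz* [7–9]. Up to contact terms, the amplitude is a sum of simultaneous simple poles in $s$ and $t$, each located at $\delta_{13},\delta_{24}\ge2$. The last condition removes the freedom to add a multiple of $K$, whose pole has $u=1$.

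**Cuts and unitarity.** Let $\langle x\rangle_\delta=\Gamma(\delta)x^{-\delta}$, and $\langle x\rangle_{-k}=-(-x)^k\log x/k!$ for $k=0,1,\dots$. Modulo terms regular at $x^2=0$,

$$\sum_k\frac{y^k}{k!}\langle x^2\rangle_{\rho+k}=\langle x^2-y\rangle_\rho.\tag{2}$$

The *double cut* $\mathcal C$ is the part of $\mathcal H$ singular on all four edges $12,23,34,14$, modulo terms regular on some edge. A simultaneous pole contributes its residue times $\prod\langle x_{ij}^2\rangle_{\delta_{ij}}\,y_{ij}^{k_{ij}}/k_{ij}!$. By (iii), it suffices to find $\mathcal C$.

We say that a function has *light-cone form* on an edge if its singular part there is $\langle X\rangle_0A+\langle X\rangle_1B$, with $A,B$ regular in $x^2$. By (2), this holds on the edge $12$ if each residue at $s=-m$ is a polynomial in $k_{12}$ of degree at most $m+1$. The coefficient of $k_{12}^{m+1}$ then multiplies $y_{12}^{m+1}\langle X_{12}\rangle_1$.

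The amplitude $\Delta K$ has no poles in $s$ (Supplement B). In the part of its correlator that is singular in $x_{12}^2$, operators $3,4$ therefore create a free two-particle state. Choose an orthonormal basis, so that $G_0=\sum\psi(1,2)\psi^*(4,3)$, and write that singular part as $\sum W_{12}(\psi)\,\psi^*(4,3)$.

Above threshold $W$ is the anomalous-dimension logarithm. Below threshold it is the first-order OPE coefficient. The unitarity relations of [6], above, in and below the window, thus combine into

$$\Delta\,\mathcal C=\text{double cut of }\sum_\psi W_{12}(\psi)\,W_{43}(\psi^*).\tag{3}$$

Two $t$-channel color factors glue into the box, so color has been dropped. Equation (3) also fixes our normalization.

**Light-ray operator.** Write $X_{ij}=-2P_i\cdot P_j$, with $P_i$ null in the embedding space of eight dimensions. At $X_{12}=0$ the points $P'=P_1+\lambda P_2$ and $P''=P_2+\mu P_1$ lie on a light ray. The ray has four transverse directions in AdS and two in the sphere. The latter correspond to the linear forms $e_i=v_{i2}\bar v_{1i}$ and $\bar e_i=v_{1i}\bar v_{2i}$.

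Let $\partial'$ and $\partial''$ be transverse derivatives at $P'$ and $P''$. We normalize them by $\partial'_e\langle X_{1'i}\rangle_\delta=e_i\langle X_{1'i}\rangle_{\delta+1}$, and likewise for $\bar e$ and $\partial''$. Acting on $G_0$, the products $\partial'_e\partial''_{\bar e}$ and $\partial'_{\bar e}\partial''_e$ give factors $c\bar b$ and $b\bar c$. The AdS contraction $\partial'_\perp\!\cdot\partial''_\perp$ is normalized to give $x_t+x_u-x_s$.

Supplement B shows that

$$W_{12}(\psi)=\langle X_{12}\rangle_0\,\Delta\gamma\psi+y_{12}\langle X_{12}\rangle_1\,\mathsf L\psi,\tag{4}$$

$$\mathsf L\psi=\int_{\substack{\lambda,\mu>0\\ \lambda\mu<1}}d\lambda\,d\mu\,\Big[\partial'_e\partial''_{\bar e}+\lambda\mu\,\partial'_\perp\!\cdot\partial''_\perp+(\lambda\mu)^2\partial'_{\bar e}\partial''_e\Big]\psi(P',P''),\tag{5}$$

up to a term of 4d spin at most one. The sum (3) is diagonal in spin, and finitely many spins give no poles in $t$, so that term can be dropped.

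Terms of $\mathsf L\psi$ singular in both $X_{14}$ and $X_{23}$ come from $\lambda,\mu\to0$, where $X_{1'4}=X_{14}+\lambda X_{24}$ and $X_{2''3}=X_{23}+\mu X_{13}$. A derivative $\partial'$ raises the order of the singularity in $X_{14}$ by at most one, and $\int d\lambda\,\lambda^j$ lowers it by $j+1$. The same holds for $X_{23}$. Hence $\mathsf L$ raises neither order, and only its first term preserves them. In particular,

$$\mathsf L_{12}\mathsf L_{43}G_0=\Big(\frac{c\bar b}{X_{13}X_{24}}\Big)^2\langle X_{14}\rangle_3\langle X_{23}\rangle_3+\text{less singular}.\tag{6}$$

On the ray, the doubly singular part of $\Pi_1$ is $1/(X_{1'4}X_{2''3}X_{1'3}^2X_{2''4}^2)$. To produce a pole in $X_{14}$, $\partial'_e$ must act on the first factor, while $\partial''_{\bar e}$ can act on the second or the fourth. Since $e_4\bar e_4=-y_{14}y_{24}$,

$$\mathsf L\Pi_1\Big|_{\text{pole in }X_{14}}=\frac1{X_{14}}\left[\frac{c\bar b\,\langle X_{23}\rangle_1}{X_{13}^3X_{24}^3}-\frac{2y_{14}y_{24}\langle X_{23}\rangle_0}{X_{13}^3X_{24}^4}\right].\tag{7}$$

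**All supergluon correlators.** Put $N=m+n$ and

$$\mathsf S[\rho]=\sum_{m,n\ge0}\frac{\rho_{mn}}{(s+m)(t+n)},\tag{8}$$

where terms containing $1/N$ are dropped at $m=n=0$. Under (i)–(iii), and up to contact terms, the one-loop amplitude is (1) with $\mathcal M_{r>2}=0$ and

$$6\mathcal M_0=(\Omega+2)\,\mathsf S[\beta]-\frac{\mathcal T}{st},\tag{9}$$

$$6\mathcal M_1=\mathsf S\!\left[\frac{f}{(N+1)_3}\right]+\frac{\bar b}{t-1}\left[\frac{\omega_s\,c}{s}+\sum_{m\ge0}\frac{(\omega_s+\omega_u+3)c+(m+\omega_u+3)b}{(m+1)_2\,(s+m)}\right]+(1\leftrightarrow3),\tag{10}$$

$$6\mathcal M_2=-\frac{3k_>-k_<+3}{(k_>+1)_2}\,\frac{c^2\bar a\bar b}{(s-1)(t-1)}.\tag{11}$$

Here $k_>$ and $k_<$ are the larger and smaller of $k_{13},k_{24}$. The operation $1\leftrightarrow3$ exchanges $(s,m,\omega_s,a,\bar a)$ with $(t,n,\omega_t,b,\bar b)$ in both preceding terms. The coefficients are

$$\beta=\frac1{N+1}+\frac{(\omega_s+\omega_t+2)mn+\omega_sm+\omega_tn}{N(N+1)}+\frac{(\omega_u+1)(m+1)(n+1)}{(N+1)_2},$$

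$$f=\omega_s(3b\bar c-c\bar b)+\frac{3m}{N}(nc-2\omega_sb)\bar c-4m\,b\bar b+\big[\omega_u+4-N-(\Omega+3)(m-n)\big]a\bar b,$$

$$\mathcal T=k_{12}k_{14}k_{24}+k_{12}k_{23}k_{13}+k_{23}k_{34}k_{24}+k_{14}k_{34}k_{13}.$$

Only the sum in (9) diverges. Its logarithmic divergence is a contact term proportional to $(\Omega+2)(\Omega+3)$.

To derive the formula, let $D$ be the true double cut minus that of (9)–(11). Both have the symmetries of the square $1234$. By the degree criterion below (2), the formula has light-cone form on every edge. We show that $D=0$ in four steps.

*1. Leading logarithm.* Protected multiplets carry no logarithms, so one factor of $\Delta$ can be cancelled in the logarithmic terms of (3). By (4), the coefficient of $\langle x_{34}^2\rangle_0$ in $\mathcal C$ is the singular part of

$$\langle X_{12}\rangle_0\,\Delta\Pi_2+y_{12}\langle X_{12}\rangle_1\,\mathsf L\Pi_1.\tag{12}$$

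Supplement C computes $\Delta\Pi_2$ and finds the residues of (9)–(10) with $m\ge k_{12},k_{34}$. Thus $D$ has no term $\log x_{12}^2\log x_{34}^2$. By symmetry it has no term $\log x_{14}^2\log x_{23}^2$.

*2. Window.* The coefficient of $\langle x_{34}^2\rangle_0$ in $D$ is now $\langle X_{12}\rangle_1B$. By the power counting for $\mathsf L$, $B$ has light-cone form on the edges $14$ and $23$. It has no double logarithm, so it is determined by its poles in $X_{14}$ and $X_{23}$.

Only two terms of the formula contribute to the pole in $X_{14}$. They are $\frac14k_{12}c\bar b/[s(t-1)]$ in $\mathcal M_1$ and $-\frac16k_{12}k_{14}k_{24}/(st)$ in $\mathcal M_0$. The edges $13,24$ supply factors $\Gamma(3)^2$ and $\Gamma(3)\Gamma(4)$ respectively, so these terms reproduce (7). The pole in $X_{23}$ follows by reflection. Hence $B=0$, and by symmetry $D$ has no logarithm on any edge.

*3. Protected multiplets.* Equation (3) does not constrain protected multiplets, so we turn to the full correlator. At tree level it is the Mellin integral of $K$ multiplied by $R$. It has light-cone form on the edge $12$, because $R$ is a polynomial, the only $s$-pole of $K$ is at $s=1$, and the $t$ contour does not depend on $k_{12}$.

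Equivalently, once the term $\langle X_{12}\rangle_0A$ is removed, block coefficients at twist $\tau$ are independent of $p_1+p_2$ for $p_1+p_2>\tau$. Superblocks depend on $p_1+p_2$ only through a power of $y_{12}/x_{12}^2$, and the expansion in them is triangular in twist. So each exchanged supermultiplet, long or protected, separately has light-cone form.

By (ii), the two-particle cut at one loop is bilinear in these data. One-particle exchange has bounded spin and no double cut. Therefore $R\,\mathcal C$ has light-cone form, and so has $RD$.

Since $D$ has no logarithms, this gives $R\,X_{12}D=0$ modulo regular terms. Multiplication by $R$ is injective on double cuts obeying (iii): at fixed weights, the term with the smallest $\delta_{13}$, multiplied by $ab\,x_u$, remains singular and cannot cancel. So $X_{12}D=0$, and likewise on the other edges. Thus $D$ is proportional to $1/(X_{12}X_{23}X_{34}X_{14})$.

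*4. Below the window.* Let $h$ be the coefficient of this quadruple pole in $\mathcal C$, evaluated where the four $X$'s vanish. We compare the coefficients of $\langle X_{12}\rangle_1\langle X_{34}\rangle_1\langle X_{14}\rangle_3\langle X_{23}\rangle_3$ in (3). Only $h$ contributes on the left, because $\Delta$ has order four. Equations (A4) and (6) give

$$-a\bar b\,(x_u-Y_u)\,h=\frac{Y_s\,(c\bar b)^2}{X_{13}^2X_{24}^2},\qquad\text{so}\qquad h=-\frac{c^2\bar a\bar b}{(x_u-Y_u)X_{13}^2X_{24}^2}.\tag{13}$$

Expanding in $y_{13}$ and $y_{24}$ produces the sum

$$\sum_{i=0}^{k_<}(k_<+1-i)(k_>+1-i)=\tfrac16(k_<+1)_2\,(3k_>-k_<+3).$$

Dividing by the factor $(k_<+1)_2(k_>+1)_2$ from the measure in (1) gives (11). The amplitudes $\mathcal M_0$ and $\mathcal M_1$ have no quadruple pole. Hence $D=0$, which completes the derivation.

The formula can be compared with earlier work in three places.

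- For N$^2$E correlators only $\mathcal M_0$ contributes and $\mathcal T=0$. We recover the result of [9], including its normalization and $\beta_{00}=(\omega_u+3)/2$.
- Every pole has $\delta_{13},\delta_{24}\ge3$, which is stronger than (iii). This is the selection rule that [8] observed in examples.
- The remaining correlators with $\mathcal E=2$ have one weight equal to $2$ and $\mathcal T=\omega_s\omega_t\omega_u$. The residue of $6\mathcal M_0$ at $s=t=0$ is $10$ for $\langle3335\rangle$ but $9$ for $\langle4424\rangle$. Equation (1.7) of [8] assigns them the same value, so we disagree with it when $\mathcal T\neq0$. Supplement D confirms the difference by a direct mixing calculation. The analogous splitting for supergravitons was found in [6].

**Differential representation.** The seed functions $\mathcal W_2,\mathcal W_3,\mathcal W_4$ of [14, 10] are functions of $U=x_s/x_u$ and $V=x_t/x_u$, given in terms of polylogarithms in [9]. With the measure $U^{-s}V^{-t}\Gamma(s)^2\Gamma(t)^2\Gamma(1-s-t)^2$, their amplitudes are

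$$1,\qquad\xi_s=\frac{\Gamma'(s)}{\Gamma(s)}+\gamma_E,\qquad\Phi_{s,t}=-\tfrac12\big[(\xi_s-\xi_t)^2-\xi_s'-\xi_t'+\pi^2\big].$$

The known identity $\mathsf S[1/(N+1)]=\Phi_{s,t}/(1-s-t)$ gives, after shifting $m$,

$$\mathsf S\Big[\frac1{N+i}\Big]=\frac{\Phi_{s+1-i,t}}{i-s-t}-\sum_{j=1}^{i-1}\frac{\xi_t-\xi_{i-j}}{(s-j)(t-i+j)},\qquad\sum_{n\ge0}\frac1{(n+i)(t+n)}=\frac{\xi_t-\xi_i}{t-i}.$$

Partial fractions then determine $\Psi_k(s,t)=\mathsf S[1/(N+1)_k]$ and $\chi_k=\sum_n1/[(n+1)_k(t+n)]$. The other sums in (10) reduce to

$$\mathsf S\Big[\frac m{(N+1)_3}\Big]=\frac{\chi_2}2-s\Psi_3(s,t),\qquad\mathsf S\Big[\frac m{(N)_4}\Big]=\frac{\chi_3}3-s\Psi_4(s+1,t),\qquad\mathsf S\Big[\frac{m^2}{(N)_4}\Big]=\frac{\chi_2}6-s\,\mathsf S\Big[\frac m{(N)_4}\Big].$$

The sum $\mathsf S[\beta]$ was expressed through $\Phi$ and $\xi$, for arbitrary $\omega$'s, in [9]. Up to $1\leftrightarrow3$, every term is now a polynomial times one of the following:

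- $\Phi_{s+1-i,t}/(s+t-i)$, with $1\le i\le2+r$;
- $\Phi_{s+1,t}/(s+t)$, multiplied by $s^2$ or $\omega_ss$;
- $1$ or $\xi_t$ divided by $(s-i)(t-j)$, with $i,j\ge0$ and $i+j\le2+r$. A pole at $s=0$ or $t=0$ survives only if $\omega_s>0$ or $\omega_t>0$ respectively.

The Gamma functions in (1) equal those of the seed measure times the polynomial

$$(s)_{k_{12}}(s)_{k_{34}}(t)_{k_{14}}(t)_{k_{23}}(1-s-t)_{2+r+k_{13}}(1-s-t)_{2+r+k_{24}}.\tag{14}$$

If $\mathcal W$ has amplitude $F$, then $Q(-U\partial_U,-V\partial_V)\,U^{-i}V^{-j}\mathcal W$ has amplitude

$$Q(s,t)\left[\frac{(1-s-t)_{i+j}}{(s-i)_i\,(t-j)_j}\right]^2F(s-i,t-j).\tag{15}$$

Multiply each listed term by (14), and use $\xi_t=\xi_{t-j}+\sum_{l=1}^j1/(t-l)$. The result has the form (15) with polynomial $Q$, because (14) contains $[(1-s-t)_{2+r}]^2$, a factor $s$ when $\omega_s>0$, and a factor $t$ when $\omega_t>0$. Reading off $Q$ gives each correlator in position space as a finite sum of derivatives of the seeds.

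Finally, $\mathcal W_2$ can be generated from $\mathcal W_3$. The identity $\xi_s-\xi_{s-1}=1/(s-1)$ and (15) produce the amplitude $(1-s-t)^2$. Multiplying by $U$ or $V$ turns it into $s^2$ or $t^2$. These three polynomials have no common zero, so they generate $1$. This proves the supergluon part of the conjecture in [9].

**Outlook.** Supergravitons have an analogous Casimir, of order eight, and a 10d light cone. We expect the same strategy to apply, although subleading endpoint singularities of the light-ray operator may be needed. It would also be useful to derive (5) from a particle moving on a null geodesic of $\mathrm{AdS}_5\times\mathrm S^3$, and to derive the ansatz (iii) from the bulk.

## Supplemental Materials

### A. The Casimir in Mellin space

Let $U=z\bar z$ and $V=(1-z)(1-\bar z)$. Let $J_z$ be the $\mathrm{SL}(2)$ Casimir of the pair $12$, and $\Lambda,\bar\Lambda$ its $\mathrm{SU}(2)_R$ and $\mathrm{SU}(2)_L$ Casimirs. Then [4]

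$$\Delta=(\bar z^{-1}-z^{-1})^{-1}(J_z-\Lambda)(J_{\bar z}-\Lambda)(\bar z^{-1}-z^{-1}).$$

Set $\nu=\omega_t+\omega_u$ and $(\pi_s,\pi_t,\pi_u)=(k_{12}k_{34},k_{14}k_{23},k_{13}k_{24})$. On a monomial in $x_{ij}^2$ and $y_{ij}$, the Casimirs act by multiplication:

$$J_z=\eta(\eta-1)-d_uz-d_tw,\qquad\Lambda=\frac\nu2\Big(\frac\nu2+1\Big)+\frac ac\pi_u+\frac ab\pi_t.$$

Here $w=z/(z-1)$, $2\eta=\delta_{13}+\delta_{14}+\delta_{23}+\delta_{24}$, $d_t=\delta_{14}\delta_{23}$ and $d_u=\delta_{13}\delta_{24}$. Multiplication by $1/z$ lowers $\eta,\delta_{13},\delta_{24}$ by one in $J_z$. Therefore

$$\Delta=\kappa_0\kappa_1-\kappa_1\Big[d_u(1+U-V)+d_t\frac{U+V-1}V\Big]+d_u(d_u^--d_t)U+d_t(d_t^--d_u)\frac UV+d_td_u\frac{U^2}V,\tag{A1}$$

where $\kappa_i=(\eta-i)(\eta-i-1)-\Lambda$, and $d^-$ has both $\delta$'s lowered by one. In this form $\Delta$ commutes with $x_{12}^2,x_{34}^2,y_{12},y_{34}$.

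Writing (A1) as $A_2-\Lambda A_1+\Lambda^2$, we have $\Delta=A_2-\Lambda\bar\Lambda-\Lambda(A_1-\Lambda-\bar\Lambda)$. We apply this to an $r=0$ amplitude $F(s,t,u)$ independent of the $k_{ij}$.

A superscript $xy$ denotes the shifts $x\to x+1$, $y\to y-1$, $\omega_x\to\omega_x-2$, $\omega_y\to\omega_y+2$. Let $\hat x=x(x+\omega_x)$, $\check x=(x-2)(x-2+\omega_x)$ and $\sigma=(1-s)(2-s+\nu)$. First, $g\equiv(A_1-\Lambda-\bar\Lambda)F$ is

$$g=[2(2-s)^2+(3-2s)\nu-\hat t-\hat u]F+\hat tF^{tu}+\hat uF^{ut}-\hat s(F^{su}+F^{st}).\tag{A2}$$

With $\epsilon=a\bar b-b\bar a$, the result is $\Delta F=(\Delta_0+\pi_s\Delta_s+\pi_t\Delta_t+\pi_u\Delta_u+\epsilon\Delta_\epsilon)F$, where

$$\begin{aligned}
\Delta_0F={}&\sigma\big\{[(2-s)(3-s+\nu)-\hat t-\hat u]F+\hat tF^{tu}+\hat uF^{ut}\big\}\\
&+\hat s\big\{[s(1-s+\nu)+\check u-\hat t]F^{su}+(t\leftrightarrow u)\big\}+\hat s(s+1)(s+1+\omega_s)F^{su,st},\\
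\Delta_sF={}&\big\{[(s+1)(2-s+\nu)+\check u-\hat t-\omega_u-1]F^{su}+\tfrac12g^{su}+(t\leftrightarrow u)\big\}\\
&+2(s+1)(s+\omega_s)F^{su,st},\\
\Delta_tF={}&\sigma(F^{tu}-F)+\hat s(F^{st}-F^{su})+\tfrac12(g-g^{tu}),\\
\Delta_\epsilon F={}&\tfrac12\big[g(s,t,u-1;\omega_u+2)-g(s,t-1,u;\omega_t+2)\big],
\end{aligned}\tag{A3}$$

and $\Delta_u$ is $\Delta_t$ with $t\leftrightarrow u$. The $\epsilon$ term has $r=1$. An $r=0$ term $\pi_x\,\phi(x,\omega_x)$ equals the $r=1$ term $Y_x\,\phi(x-1,\omega_x+2)$.

On the leading singularity at $X_{14}=X_{23}=0$, the operators $\delta_{14},\delta_{23}$ act like $k_{14},k_{23}$, so $J_z-\Lambda\to-\pi_t(w+a/b)$. When all four edges are null, $w\bar w=Y_s/Y_t$ and $w+\bar w=(Y_s+Y_t-x_u)/Y_t$. The leading part of $\Delta$ is then

$$\Delta\to-a\bar b\,(x_u-Y_u)\,\partial_{X_{14}}^2\partial_{X_{23}}^2.\tag{A4}$$

### B. Tree level and the light ray

For $F=K$, equations (A2) and (A3) give

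$$\begin{gathered}
g=\frac{\omega_s+\omega_u+1}{t-2}+\frac{\omega_s+\omega_u+2\omega_t+3}{t-1},\\
\Delta_0K=(\Omega+2)\left[\frac{(1-s)(\omega_u+1)-s(\omega_s+1)}{t-2}+\frac{(1-s)(\omega_t+1)}{t-1}\right],\\
\Delta_sK=-\Delta_uK=\frac{\omega_s+\omega_u+2-t}{(t-3)_3},\qquad\Delta_tK=\frac{u-s+\omega_u-\omega_s}{(t-2)_3}.
\end{gathered}\tag{B1}$$

There are no poles in $s$, so $W$ comes from the poles of $\Gamma(\delta_{34})$ at $s=-m$, $m\ge k_{34}$. There the degree in $k_{12}$ is at most one for $m=0$ and at most two otherwise. Hence $W$ has light-cone form. Its logarithm is $\Delta\Pi_1$ by (i).

Let $[F]_w=\int\frac{dt}{2\pi i}F\,\langle X_{14}\rangle_t\langle X_{23}\rangle_t\langle X_{13}\rangle_u\langle X_{24}\rangle_u$ with $t+u=w$, reading $k_{ij}$ as $y_{ij}\partial_{y_{ij}}$. The coefficients of $k_{12}$ at $m=0$ and of $k_{12}^2$ at $m=1$ give $y_{12}\langle X_{12}\rangle_1$ times

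$$\left[\frac{\omega_t+1}{t-1}+\frac{\omega_u+1}{t-2}\right]_3+\left[\frac{c\bar b}{t-3}+\frac{Y_t+Y_u-x_s}{t-2}+\frac{b\bar c}{t-1}\right]_4.$$

Using $(x_t-Y_t)[F(t)]_4=[\hat tF(t+1)]_3$ and $(x_u-Y_u)[F(t)]_4=[\hat uF(t)]_3$, this becomes

$$[u-t+\omega_u-\omega_t]_3+\left[\frac{c\bar b}{t-3}+\frac{x_t+x_u-x_s}{t-2}+\frac{b\bar c}{t-1}\right]_4.\tag{B2}$$

The first term is linear in $t$, so it has spin at most one. In the second, insert

$$\langle X_{14}\rangle_t\langle X_{24}\rangle_{4-t}=\int_0^\infty d\lambda\,\lambda^{3-t}\langle X_{14}+\lambda X_{24}\rangle_4$$

and its analogue for $X_{23},X_{13}$. The $t$ integral of $(\lambda\mu)^{3-t}/(t-j)$ is $(\lambda\mu)^{3-j}\theta(1-\lambda\mu)$. The second term of (B2) is therefore $\mathsf LG_0$, which proves (4).

### C. The leading logarithm

Let $q_{mn}/6$ be the simultaneous residues corresponding to $\Pi_2$. At $m=0$ we have $\gamma^{-1}=J(J-2)$, where the 8d collinear Casimir $J=(\ell+2)(\ell+3)$ acts as

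$$(Jq)_n=n^2q_{n-1}+(n+3)^2q_{n+1}+[6-n^2-(n+3)^2]q_n.$$

The sequences $\phi^\pm_n=\frac1{n+1}\pm\frac1{n+2}$, supported on $n\ge0$, obey $J\phi^-=2\delta_{n,-1}$ and $(J-2)\phi^+=6\delta_{n,-1}$. So $q_{0n}=\frac12\phi_n^+-\frac32\phi_n^-$ solves $J(J-2)q=6\delta_{n,-1}$, which is the equation $\gamma^{-1}\Pi_2=\Pi_1$.

The free 8d wave equation gives $(N+2)q_{mn}=mq_{m-1,n}+nq_{m,n-1}$ for $m\ge1$. Its solution is

$$q_{mn}=\frac n{(m+1)(N+1)_2}\qquad(m,n\ge0),$$

and zero otherwise.

Insert this into (A2) and (A3) at $s=-m$, $t=-n$, with $m\ge k_{12},k_{34}$. For $n\ge0$,

$$g=\frac{2n(\omega_s+\omega_t)}{N(N+2)}+\frac{\omega_s+(2n+1)\omega_u+4n+3}{(N+1)_2},\qquad\Delta_0q=(\Omega+2)\beta,$$

and both vanish for $n<0$. Rewrite the other terms with $r=1$, and let $\theta_\pm=3(\omega_sm\pm\omega_tn)/N$. For $n\ge0$, their sum times $(N+1)_3$ is

$$\begin{aligned}
&Y_u\,[\theta_++6mn/N-\omega_s-\omega_t+\omega_u+4-N]\\
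{}+{}&Y_t\,[\theta_--\omega_s+\omega_t-\omega_u+N-4-4m]\\
{}+{}&Y_s\,[-\theta_-+\omega_s-\omega_t-\omega_u+N-4-4n]\\
{}+{}&\epsilon\,[-\theta_-+2\omega_s-2\omega_t-(\Omega+3)(m-n)],
\end{aligned}$$

which equals $f+(1\leftrightarrow3)$. The symmetry under $1\leftrightarrow3$ was not imposed in this calculation. For $n=-1$ the sum is

$$\frac{(Y_s-Y_u-\epsilon)(\omega_s+\omega_u+3)+Y_t(2m+3+\omega_u-\omega_s)}{2(m+1)_2},$$

which is the single sum in (10).

Two boundary cases need care. First, these expressions continue the rational formula for $q$ to $m=-1$, where its pole can meet a zero of the operator. For $m\ge k_{12},k_{34}$ this matters only at $m=k_{12}=k_{34}=1$, where the extra terms cancel between $\Delta_0$ and $\pi_s\Delta_s$. Second, at $N=0$ one evaluates (A3) directly, using $q_{01}=\frac16$ and $g_{00}=\frac12(\omega_u+3)$. The result is the prescription below (8).

### D. Two checks

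Neither check uses the light-ray operator.

*The term $\mathcal T$.* Take twist $6$ with both $\mathrm{SU}(2)$ spins equal to one. We may set $a=\bar a=0$, and the exchanged states are $[33]$, $[24]$ and $[42]$. By (B1), $\Delta K$ for $\langle44q_1q_2\rangle$ is $\frac54$ times that for $\langle33q_1q_2\rangle$, plus $-2/(\delta_{14}-3)_3$ when $q_1=q_2=3$. The factor $\frac54$ reproduces $(\Omega+2)\beta$ in $\langle4424\rangle$.

The extra term has singular part $-(E_3-2E_2+4E_1)$, where $E_\delta=\langle x_{14}^2\rangle_\delta\langle x_{23}^2\rangle_\delta\,x_u^{\delta-4}$. The 4d collinear Casimir acts as

$$J_{\bar z}E_\delta=E_{\delta+1}+[12-\delta^2-(4-\delta)^2]E_\delta+(4-\delta)^2(\delta-1)^2E_{\delta-1}.$$

It maps that singular part to $-E_4$, which is minus the disconnected correlator. The extra term therefore acts as $-1/J_{\bar z}$ on $[33]$.

The $\langle3324\rangle$ component of $\Pi_1$ has amplitude $1/(t-1)$. On this component,

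$$J_{\bar z}F=[12-t(t+1)-u(u+1)]F+t(t+1)F^{tu}+u(u+1)F^{ut},\qquad t+u=3.$$

Since $J_{\bar z}(1/t)=6/(t-1)$, the extra residue is $-1/(6t)$, in agreement with (9).

*The term $\mathcal M_2$.* Take twist $6$ with spins $(1,0)$, where the only state is $[33]$. By (B1), $\Delta K$ is the same here for $\langle3333\rangle$ and $\langle4433\rangle$. So $\Delta\mathcal C$ must be the same for $\langle3333\rangle$ and $\langle4444\rangle$. Projecting $6\mathcal M$ onto the harmonic $(c-b)/a$ gives these residues at $\delta_{14}=-n$:

| Pole | $n=-1$ | $n\ge0$ |
|---|---|---|
| $\langle3333\rangle$, $\delta_{12}=0$ | $3/2$ | $-6/(n+1)_3$ |
| $\langle4444\rangle$, $\delta_{12}=1$ | $3/2$ | $(n-10)/[2(n+1)_3]$ |
| $\langle4444\rangle$, $\delta_{12}=2$ | $0$ | $3/[2(n+1)_2]$ |

Applying (A1) with $\Lambda=2$ gives the twist-6 residues $24,-36,8,2$ at $n=-2,-1,0,1$ for both correlators. The entry $3/2$ for $\langle4444\rangle$ includes $-3/8$ from $\mathcal M_2$, without which the agreement fails.
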